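\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\nst}{\mathrm{nst}}
\newcommand{\crs}{\mathrm{crs}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\sP}{\#\mathsf{P}}

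\begin{document}

\title{Restrictions of arbitrary unitriangular supercharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supercharacters of a finite unitriangular group are indexed by set partitions, and each restricts to a sum of supercharacters of any smaller unitriangular group. Formulas for the multiplicities have been known only for special subgroups or special shapes, such as the rainbows of Bragg and Thiem. This paper gives a formula for every set partition and every subset of the indices: a sum of explicit monomials in $q$ and $q-1$ over matchings in a bipartite graph. Rules for tensor products, and for the coproduct of supercharacters as symmetric functions in noncommuting variables, follow. For a noncrossing family containing all multi-rainbows, we evaluate the sum in polynomial time with $q$-difference operators. When crossings are allowed, we prove that computing the multiplicities is $\sP$-complete for every fixed $q$.
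\end{abstract}

\section{Introduction}

For a finite totally ordered set $N$, let $\UT_N$ be the group of upper-triangular $N\times N$ matrices over $\FF_q$ with ones on the diagonal. In place of its intractable irreducible characters, one studies its supercharacters $\chi^\lambda$ \cite{An,DI}, where $\lambda$ is a set partition of $N$, viewed as a set of arcs. Every subset $K\subseteq N$ gives a subgroup $\UT_K\subseteq\UT_N$, and the \emph{restriction problem} asks for the nonnegative integers $c^\lambda_\nu$ in
\begin{equation}\label{Problem}
\Res^{\UT_N}_{\UT_K}(\chi^\lambda)=\sum_{\nu}c^\lambda_\nu\,\chi^\nu .
\end{equation}
The supercharacters form a basis for the Hopf algebra of symmetric functions in noncommuting variables \cite{AIM,BeT}. The $c^\lambda_\nu$ govern the coproduct, so they are the Littlewood--Richardson coefficients of this basis.

Thiem \cite{Th} gave local rewriting rules that compute (\ref{Problem}) recursively. Lewis and Thiem \cite{LT} characterized the nonzero coefficients by the existence of a bipartite matching, and evaluated a family of examples. Bragg and Thiem \cite{BrT} took up arcs with neither endpoint in $K$. They found the $c^\lambda_\nu$ when these arcs form a rainbow or a double rainbow (their Corollaries 3.11 and 4.11), and they decomposed any single nested chain of such arcs, or multi-rainbow, into intermediate modules (their Theorem 4.3 and Corollary 4.5). Ly \cite{Ly} later gave a combinatorial formula when $K$ omits just one extreme point of $N$; see also \cite{TV}. We know of no earlier formula for general $\lambda$ and $K$. The lack of a combinatorial description of the coproduct is noted in \cite[Section 8]{And}.

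This paper removes all conditions on $\lambda$ and $K$. Theorem \ref{Main} states that
$$c^\lambda_\nu=(q-1)^{|\lambda|-|\nu|}\,q^{\nst^\lambda_{N-K}}\sum_M (q-1)^{\mv(M)}q^{\sk(M)},$$
where $M$ runs over certain matchings between the arcs of $\lambda$ and the points of $K$, and $\mv$ and $\sk$ are read directly from $M$. The local identity behind the proof is known. What is new is the order in which we apply it: first all right endpoints are moved, then all left endpoints. No endpoint then moves twice, and once $\nu$ is fixed the second pass is determined by the first.

We then ask when the sum can be evaluated efficiently, staying with the case studied in \cite{BrT}, where $\lambda$ has no endpoint in $K$. If $\lambda$ is noncrossing, Theorem \ref{Forest} computes $c^\lambda_\nu$ with one $q$-difference operator per arc. This extends the rainbow formulas from chains of arcs to forests. If crossings are allowed, Theorem \ref{Hard} shows that even the multiplicity of the trivial character is $\sP$-complete, for each fixed $q$. Thus no general formula can be evaluated in polynomial time unless every function in $\sP$ can.

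Section \ref{SecPrelim} fixes notation and recalls the character formula. Section \ref{SecRule} proves the restriction rule and applies it to coproducts, tensor products and labeled supercharacters. Section \ref{SecForest} treats noncrossing set partitions, and Section \ref{SecHard} proves the hardness result.

\medskip

\noindent\textbf{A remark on conventions.} As in \cite{BrT}, we index groups by ordered sets and use the supercharacter theory indexed by unlabeled set partitions. The finer labeled theory of \cite{An,Th,LT} is treated in Corollary \ref{Labeled}. Result numbers in \cite{BrT} refer to the arXiv version of May 2014.

\section{Preliminaries}\label{SecPrelim}

Throughout, $K\subseteq N$ are finite totally ordered sets. For $A\subseteq N$ and $i,j\in N$, write
$$A(i,j)=\{k\in A\mid i<k<j\}.$$
This section reviews set partitions and supercharacters, and then normalizes the restriction of a single arc.

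\subsection{Set partitions}

An \emph{arc} is a pair $a=i\smile j$ with $i<j$ in $N$. Its endpoints are $\ell(a)=i$ and $r(a)=j$. Let $\cM_N$ be the set of finite multisets of arcs. A \emph{set partition} is an element of $\cM_N$ whose left endpoints are distinct and whose right endpoints are distinct, and $\cS_N$ is the set of these. We write $i\frown j$ for arcs of a set partition that indexes a superclass.

For $\lambda,\mu\in\cM_N$ and $A\subseteq N$, let $R(\lambda)$ be the set of right endpoints of $\lambda$, and let
\begin{align*}
\nst^\lambda_\mu&=\#\{(a,b)\in\lambda\times\mu\mid \ell(a)<\ell(b)<r(b)<r(a)\},\\
\nst^\lambda_A&=\#\{(a,k)\in\lambda\times A\mid \ell(a)<k<r(a)\},\\
\crs(\lambda)&=\#\{(a,b)\in\lambda\times\lambda\mid \ell(a)<\ell(b)<r(a)<r(b)\}.
\end{align*}
For a pair counted in the first line, we say $b$ is \emph{nested} in $a$. We call $\lambda$ \emph{noncrossing} if $\crs(\lambda)=0$.

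\subsection{Supercharacters of $\UT_N$}

Let $B_N$ be the group of invertible upper-triangular matrices. For $\mu\in\cS_N$, let $u_\mu\in\UT_N$ have a $1$ in position $(i,j)$ for each $i\frown j\in\mu$, and zeros elsewhere off the diagonal. The \emph{superclasses} $1+B_N(u_\mu-1)B_N$ partition $\UT_N$. The \emph{supercharacters} $\chi^\lambda$, $\lambda\in\cS_N$, are characters that form an orthogonal basis of the functions constant on superclasses. Their values are as follows (see \cite[Section 2]{BeT} or \cite[Proposition 2.1]{BrT}), where $\odot$ is the pointwise product.

\begin{proposition}\label{Values}
For $\lambda,\mu\in\cS_N$, we have $\chi^\lambda=\bigodot_{a\in\lambda}\chi^a$ and
$$\chi^{i\smile j}(u_\mu)=(q-1)\,\epsilon_{ij}(\mu)\,q^{|N(i,j)|-\nst^{i\smile j}_\mu},$$
where
$$\epsilon_{ij}(\mu)=\begin{cases}0&\text{if $i\frown k\in\mu$ or $k\frown j\in\mu$ for some $i<k<j$,}\\ -1/(q-1)&\text{if $i\frown j\in\mu$,}\\ 1&\text{otherwise.}\end{cases}$$
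\end{proposition}

The same product defines a character $\chi^\lambda$ for every $\lambda\in\cM_N$. Let $V^\lambda$ be a module affording it.

The labeled theory is recalled in \cite[Section 2]{Th}. There the arcs of both $\lambda$ and $\mu$ carry labels in $\FF_q^\times$, and the labels of $\mu$ are the entries of $u_\mu$. Fix a nontrivial homomorphism $\vartheta:\FF_q^+\to\CC^\times$. The character of an arc with label $t$ is obtained from Proposition \ref{Values} by dropping the factor $q-1$ and replacing $-1/(q-1)$ by $\vartheta(tt')$, where $t'$ is the label of $i\frown j$. The labeled supercharacters of shape $\lambda$ are orthogonal, have squared norm $q^{\crs(\lambda)}$, and sum to $\chi^\lambda$. Hence
\begin{equation}\label{Norm}
\langle\chi^\lambda,\chi^\lambda\rangle=(q-1)^{|\lambda|}q^{\crs(\lambda)}\qquad\text{for }\lambda\in\cS_N.
\end{equation}

\subsection{Restricted arcs}

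We identify $\UT_K$ with the subgroup of $\UT_N$ whose nonzero off-diagonal entries lie in $K\times K$. For $i<j$ in $N$, define a superclass function $\xi_{ij}$ of $\UT_K$ by
\begin{equation}\label{Xi}
\xi_{ij}(u_\mu)=\epsilon_{ij}(\mu)\,q^{|K(i,j)|-\nst_\mu^{i\smile j}}\qquad(\mu\in\cS_K),
\end{equation}
and let $\xi_{ii}=1$. We write products of these functions by juxtaposition, and put $\xi^\lambda=\prod_{i\smile j\in\lambda}\xi_{ij}$. By Proposition \ref{Values}, for $\lambda\in\cM_N$ and $\nu\in\cS_K$,
\begin{equation}\label{Normalization}
\Res^{\UT_N}_{\UT_K}(\chi^\lambda)=(q-1)^{|\lambda|}q^{\nst^\lambda_{N-K}}\xi^\lambda\qquad\text{and}\qquad \chi^\nu=(q-1)^{|\nu|}\xi^\nu,
\end{equation}
where $\chi^\nu$ is the supercharacter of $\UT_K$.

\begin{remark}
The function $\xi_{ij}$ depends only on the positions of $i$ and $j$ relative to $K$. We may therefore enlarge $N$, or split a repeated endpoint outside $K$ into several adjacent points, without changing $\xi^\lambda$. This turns the rainbow multisets of \cite{BrT} into noncrossing set partitions.
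\end{remark}

\section{General supercharacter restrictions}\label{SecRule}

This section solves the restriction problem. Section \ref{SecMatch} defines the matchings and states the rule, Section \ref{SecProof} proves it, and Section \ref{SecOther} derives the other structure constants from it.

\subsection{Admissible matchings}\label{SecMatch}

Let $\lambda\in\cM_N$ have distinct left endpoints, as every set partition does, and let $\nu\in\cS_K$. Let $\Gamma(\lambda,\nu)$ be the bipartite graph on $\lambda\sqcup K$ in which $a\in\lambda$ is adjacent to $k\in K$ when
\begin{enumerate}
\item[(E1)] $\ell(a)<k\le r(a)$,
\item[(E2)] every arc $i\smile k$ of $\lambda$ or of $\nu$ has $i\ge\ell(a)$,
\item[(E3)] if $\ell(a)\in K$, then $\ell(a)\smile j\in\nu$ for some $j\ge k$.
\end{enumerate}
A matching in this graph is \emph{admissible} if it covers $R(\nu)\cup(R(\lambda)\cap K)$. Let $\cA(\lambda,\nu)$ be the set of admissible matchings.

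Each $M\in\cA(\lambda,\nu)$ assigns to every $a\in\lambda$ a new left endpoint $\sigma(a)$ and a new right endpoint $\rho(a)$, by
\begin{equation}\label{SigmaRho}
(\sigma(a),\rho(a))=\begin{cases}(i,k)&\text{if $a$ is matched to $k$ and $i\smile k\in\nu$,}\\ (k,k)&\text{if $a$ is matched to $k\notin R(\nu)$,}\\ (\ell(a),\ell(a))&\text{if $a$ is unmatched.}\end{cases}
\end{equation}
Thus $\ell(a)\le\sigma(a)\le\rho(a)\le r(a)$. The numbers of \emph{moves} and \emph{skips} of $M$ are
\begin{align*}
\mv(M)&=\#\{a\mid \ell(a)<\rho(a)<r(a)\}+\#\{a\mid \ell(a)<\sigma(a)<\rho(a)\},\\
\sk(M)&=\#\{(a,b)\mid \ell(b)<\ell(a),\ \rho(a)<\rho(b)<r(a)\}\\
&\qquad+\#\{(a,b)\mid \rho(b)>\rho(a),\ \ell(a)<\sigma(b)<\sigma(a)\},
\end{align*}
where $a,b\in\lambda$. We call the two kinds of pairs \emph{right skips} and \emph{left skips}, respectively. Finally, let
$$\Phi^\lambda_\nu=\Phi^\lambda_\nu(K)=\sum_{M\in\cA(\lambda,\nu)}(q-1)^{\mv(M)}q^{\sk(M)}.$$

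\begin{theorem}\label{Main}
Let $K\subseteq N$, and let $\lambda\in\cM_N$ have distinct left endpoints. Then $\xi^\lambda=\sum_{\nu\in\cS_K}\Phi^\lambda_\nu\,\xi^\nu$. Equivalently,
$$\Res^{\UT_N}_{\UT_K}(V^\lambda)\cong\bigoplus_{\substack{\nu\in\cS_K\\ |\nu|\le|\lambda|}}(q-1)^{|\lambda|-|\nu|}\,q^{\nst^\lambda_{N-K}}\,\Phi^\lambda_\nu\;V^\nu .$$
\end{theorem}

\begin{examples}\hfill
\begin{itemize}
\item Let $K=\{2,3,4\}\subseteq\{1,\ldots,5\}$, let $\lambda$ consist of $a=1\smile5$ and $b=2\smile4$, and let $\nu=\{2\smile4\}$. Then $a$ is adjacent to $2,3,4$, the arc $b$ is adjacent to $3,4$, and $4$ must be covered. The admissible matchings and their weights are
$$\begin{array}{c|c|c|c|c}\{b4\}&\{a2,b4\}&\{a3,b4\}&\{a4\}&\{a4,b3\}\\ \hline 1&q-1&(q-1)q&(q-1)^2&(q-1)^3\end{array}$$
so $c^\lambda_\nu=(q-1)\big(q^2+q(q-1)^2\big)$.
\item Let $K=\{2,4,6\}\subseteq\{1,\ldots,7\}$, let $\lambda$ consist of the crossing arcs $a=1\smile5$ and $b=3\smile7$, and let $\nu=\emptyset$. The graph is the path $2,a,4,b,6$. All eight matchings are admissible, and only $\{a4\}$ has a skip. Thus $\Phi^\lambda_\emptyset=1+(3+q)(q-1)+3(q-1)^2=(2q-1)^2$.
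\end{itemize}
\end{examples}

\subsection{The two sweeps}\label{SecProof}

The following lemma moves one endpoint of an arc past a set of occupied positions. It is a form of the local rules of \cite{Th}, and essentially this identity appears in \cite[Lemma 4.4 and the proof of Lemma 4.9]{BrT}. We give a direct proof of the version we need.

\begin{lemma}\label{Shrink}
Let $i<j$ in $N$, let $X\subseteq K$, and let $F$ be a product of functions $\xi_{hk}$ with $h<k$.
\begin{enumerate}
\item[(a)] Suppose $j\notin K-X$, and for each $k\in X$ the product $F$ has a factor $\xi_{hk}$ with $h<i$. Then
$$F\,\xi_{ij}=F\Big(q^{|X(i,j)|}\xi_{ii}+(q-1)\sum_{k\in(K-X)(i,j)}q^{|X(k,j)|}\xi_{ik}\Big).$$
\item[(b)] Suppose $i\notin K-X$, and for each $h\in X$ the product $F$ has a factor $\xi_{hk}$ with $k>j$. Then
$$F\,\xi_{ij}=F\Big(q^{|X(i,j)|}\xi_{jj}+(q-1)\sum_{h\in(K-X)(i,j)}q^{|X(i,h)|}\xi_{hj}\Big).$$
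\end{enumerate}
\end{lemma}

\begin{proof}
Formula (\ref{Xi}) is unchanged by reversing the order of $N$, so it suffices to prove (a). Evaluate at $u_\mu$, where we may assume $F(u_\mu)\ne0$. The hypothesis on $F$ then gives
\begin{equation}\label{Blocked}
\text{$\mu$ has no arc $h\frown k$ with $h\ge i$ and $k\in X\cup\{j\}$,}
\end{equation}
where for $k=j$ we use that $j\in X$ or $j\notin K$.

Let $K(i,j)=\{k_1<\cdots<k_s\}$ and $k_{s+1}=j$. For $1\le t\le s+1$, put $g_t=0$ if $\mu$ has an arc $i\frown k$ with $k<k_t$, and otherwise put
$$g_t=q^{\,t-1-\#\{h\frown k\in\mu\,\mid\, i<h,\ k<k_t\}}.$$
Then $g_1=1$, and $g_{s+1}=\xi_{ij}(u_\mu)$ by (\ref{Blocked}). For $t\le s$ there are three cases.
\begin{description}
\item[Case 1.] No arc $h\frown k_t\in\mu$ has $h\ge i$. Then $g_{t+1}=qg_t$ and $\xi_{ik_t}(u_\mu)=g_t$.
\item[Case 2.] $h\frown k_t\in\mu$ with $h>i$. Then $g_{t+1}=g_t$ and $\xi_{ik_t}(u_\mu)=0$.
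\item[Case 3.] $i\frown k_t\in\mu$. Then $g_{t+1}=0$ and $\xi_{ik_t}(u_\mu)=-g_t/(q-1)$.
\end{description}
In every case $g_{t+1}=g_t+(q-1)\xi_{ik_t}(u_\mu)$. If $k_t\in X$, then Case 1 holds by (\ref{Blocked}), so also $g_{t+1}=qg_t$. Compute $g_{s+1}$ from $g_1$, using the second recursion when $k_t\in X$ and the first otherwise. This gives (a).
\end{proof}

To prove the theorem, we sweep through $\lambda$ once with (a), which makes the right endpoints distinct elements of $K$. A second sweep with (b) does the same for the left endpoints and leaves the right endpoints alone. We then collect the terms that end at a given $\nu$.

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{First sweep.} Treat the factors of $\xi^\lambda$ in increasing order of left endpoint, replacing $\xi_{\ell(a)r(a)}$ by a linear combination of functions $\xi_{\ell(a)\rho(a)}$. Say that $a$ \emph{survives} if $\rho(a)>\ell(a)$. In a term where the arcs before $a$ have been treated, let
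$$X_a=\{\rho(b)\mid \text{$b$ survives},\ \ell(b)<\ell(a)\}\subseteq K.$$
If $r(a)\in K-X_a$, keep the factor and set $\rho(a)=r(a)$. Otherwise apply Lemma \ref{Shrink}(a) with $X=X_a$, taking for $F$ the product of the earlier surviving factors. This gives one term for each $\rho(a)\in\{\ell(a)\}\cup(K-X_a)(\ell(a),r(a))$. In all cases the coefficient is $q^{|X_a(\rho(a),r(a))|}$, with an extra factor $q-1$ exactly when $\ell(a)<\rho(a)<r(a)$.

The sweep produces exactly one term for each map $\rho$ with $\ell(a)\le\rho(a)\le r(a)$ such that
\begin{enumerate}
\item[(R1)] $\rho$ maps the surviving arcs injectively into $K$,
\item[(R2)] if $r(a)\in K$, then $r(a)=\rho(b)$ for some surviving $b$ with $\ell(b)\le\ell(a)$.
\end{enumerate}
Indeed, every term has these properties. Conversely, suppose $\rho$ has them. If $r(a)\in K-X_a$, then (R2) forces $\rho(a)=r(a)$, since left endpoints are distinct. If $r(a)\notin K-X_a$, then (R1) forces $\rho(a)$ to be one of the choices offered by the lemma.

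\emph{Second sweep.} Fix such a $\rho$, and put $\sigma(a)=\ell(a)$ for the arcs that do not survive. Treat the surviving arcs in decreasing order of $\rho(a)$, replacing $\xi_{\ell(a)\rho(a)}$ by a combination of functions $\xi_{\sigma(a)\rho(a)}$. Let
$$Y_a=\{\sigma(b)\mid\sigma(b)<\rho(b),\ \rho(b)>\rho(a)\}\subseteq K.$$
If $\ell(a)\in K-Y_a$, set $\sigma(a)=\ell(a)$. Otherwise apply Lemma \ref{Shrink}(b) with $X=Y_a$, which gives one term for each $\sigma(a)\in\{\rho(a)\}\cup(K-Y_a)(\ell(a),\rho(a))$. The coefficient is $q^{|Y_a(\ell(a),\sigma(a))|}$, with an extra factor $q-1$ exactly when $\ell(a)<\sigma(a)<\rho(a)$. As before, we get exactly one term for each $\sigma$ with $\ell(a)\le\sigma(a)\le\rho(a)$ such that
\begin{enumerate}
\item[(L1)] $\nu=\{\sigma(a)\smile\rho(a)\mid\sigma(a)<\rho(a)\}$ is a set partition of $K$,
\item[(L2)] if $a$ survives and $\ell(a)\in K$, then $\ell(a)\smile j\in\nu$ for some $j\ge\rho(a)$.
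\end{enumerate}
This term is a multiple of $\xi^\nu$.

\emph{Collecting terms.} Fix $\nu\in\cS_K$, and encode $\rho$ by $M=\{(a,\rho(a))\mid a\text{ survives}\}$. Condition (R1) says that $M$ is a matching whose edges satisfy (E1). Condition (R2) says that $M$ covers $R(\lambda)\cap K$ and satisfies (E2) for the arcs of $\lambda$. A map $\sigma$ with $\ell\le\sigma\le\rho$ that gives this $\nu$ in (L1) exists if and only if $M$ covers $R(\nu)$ and satisfies (E2) for the arcs of $\nu$. In that case $\sigma$ is unique and is given by (\ref{SigmaRho}). Lastly, (L2) is (E3). The terms that give $\xi^\nu$ are therefore indexed by $\cA(\lambda,\nu)$.

The factors $q-1$ number $\mv(M)$. In a right skip $(a,b)$ we have $\ell(b)<\ell(a)\le\rho(a)<\rho(b)$, so $b$ survives. Hence $\sum_a|X_a(\rho(a),r(a))|$ is the number of right skips. In a left skip we have $\ell(a)<\sigma(b)<\sigma(a)\le\rho(a)<\rho(b)$, so $a$ survives and $\sigma(b)\in Y_a$. Hence $\sum_a|Y_a(\ell(a),\sigma(a))|$ is the number of left skips. This proves the expansion of $\xi^\lambda$. The module statement follows from (\ref{Normalization}), since an admissible matching requires $|\nu|\le|\lambda|$.
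\end{proof}

\subsection{The other structure constants}\label{SecOther}

The coproduct of \cite{AIM,BeT} sums the restrictions to $\UT_K\times\UT_{N-K}$ over all $K\subseteq N$. It is therefore given by the case $s=2$ of the next result. The factorization in the proof is from \cite[Section 4.2]{Th}.

\begin{corollary}\label{Coproduct}
Let $N=K_1\sqcup\cdots\sqcup K_s$, $\lambda\in\cS_N$ and $\nu_t\in\cS_{K_t}$. The coefficient of $\chi^{\nu_1}\times\cdots\times\chi^{\nu_s}$ in the restriction of $\chi^\lambda$ to $\UT_{K_1}\times\cdots\times\UT_{K_s}$ is
$$(q-1)^{|\lambda|-|\nu_1|-\cdots-|\nu_s|}\prod_{t=1}^s\Phi^\lambda_{\nu_t}(K_t).$$
\end{corollary}

\begin{proof}
If $\mu_t\in\cS_{K_t}$ and $\mu=\bigcup_t\mu_t$, then $u_\mu=u_{\mu_1}\cdots u_{\mu_s}$ and $\epsilon_{ij}(\mu)=\prod_t\epsilon_{ij}(\mu_t)$. The exponents in (\ref{Xi}) for $K_1,\ldots,K_s$ add up to the exponent in Proposition \ref{Values}. So the restriction is $(q-1)^{|\lambda|}$ times the product of the functions $\xi^\lambda$ for $K_1,\ldots,K_s$. Apply Theorem \ref{Main} to each factor.
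\end{proof}

For tensor products we separate repeated endpoints, an idea due to Lewis and Thiem \cite{LT}. Let $\lambda,\lambda'\in\cS_K$, and form $N$ by inserting new points $k^-<k<k^+$ immediately around each $k\in K$. For $S\subseteq\lambda\cap\lambda'$, obtain $\gamma_S\in\cM_N$ from the multiset union of $\lambda$ and $\lambda'$ as follows. Whenever two arcs $i\smile j$ and $i\smile k$ with $k\le j$ share a left endpoint, replace the second by $i^+\smile k$. If $k=j$ and $i\smile j\notin S$, also replace the first by $i\smile j^-$. Then $\gamma_S$ has distinct left endpoints.

\begin{corollary}\label{Tensor}
For $\lambda,\lambda',\nu\in\cS_K$, the coefficient of $\chi^\nu$ in the character $\chi^\lambda\odot\chi^{\lambda'}$ of $\UT_K$ is
$$(q-1)^{|\lambda|+|\lambda'|-|\lambda\cap\lambda'|-|\nu|}\sum_{S\subseteq\lambda\cap\lambda'}(q-2)^{|S|}\,\Phi^{\gamma_S}_\nu .$$
\end{corollary}

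\begin{proof}
Let $i<k<j$ in $K$. The functions $\xi_{ik}$ and $\xi_{i^+k}$ agree at $u_\mu$ unless $\mu$ has an arc $i\frown h$ with $h\le k$, and then $\xi_{ij}(u_\mu)=0$. So $\xi_{ij}\xi_{ik}=\xi_{ij}\xi_{i^+k}$. For a repeated arc, we claim that
$$(q-1)\xi_{ij}\xi_{ij}=\big((q-2)\xi_{ij}+\xi_{ij^-}\big)\xi_{i^+j}.$$
If $\epsilon_{ij}(\mu)=0$, both sides vanish at $u_\mu$. Otherwise $\xi_{ij^-}$ and $\xi_{i^+j}$ take a common value $g$, and $\xi_{ij}$ takes the value $g$ or $-g/(q-1)$. The claim holds in both cases. Therefore
$$(q-1)^{|\lambda\cap\lambda'|}\xi^\lambda\xi^{\lambda'}=\sum_S(q-2)^{|S|}\xi^{\gamma_S},$$
and Theorem \ref{Main} and (\ref{Normalization}) finish the proof.
\end{proof}

The same matchings solve the problem in the labeled theory. Let $\Fix(M)\subseteq\lambda\cap\nu$ be the set of arcs $a\in\lambda$ with $\sigma(a)=\ell(a)$ and $\rho(a)=r(a)$.

\begin{corollary}\label{Labeled}
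Label the arcs of $\lambda\in\cS_N$ and $\nu\in\cS_K$ by elements of $\FF_q^\times$. The coefficient of the labeled supercharacter of $\nu$ in the restriction of the labeled supercharacter of $\lambda$ is
$$q^{\nst^\lambda_{N-K}}\sum_M(q-1)^{\mv(M)-|\nu|+|\Fix(M)|}q^{\sk(M)},$$
summed over the $M\in\cA(\lambda,\nu)$ such that the two labelings agree on $\Fix(M)$.
\end{corollary}

\begin{proof}
Let $\xi_{ij}^t$ be (\ref{Xi}) with $\vartheta(tt')$ in place of $-1/(q-1)$. It has the same zeros as $\xi_{ij}$, it agrees with $\xi_{ij}$ unless $i\frown j\in\mu$, and $\sum_{t\ne0}\xi^t_{ij}=(q-1)\xi_{ij}$. By (\ref{Blocked}), Lemma \ref{Shrink} remains true if $\xi_{ij}$ and the factors of $F$ are given any labels, and each $(q-1)\xi$ on the right is written as $\sum_{t\neq0}\xi^t$.

Run the two sweeps with this version. Each move now contributes a free choice of a new label in place of a factor $q-1$. The arcs in $\Fix(M)$ keep their labels. Each of the other $|\nu|-|\Fix(M)|$ arcs of $\nu$ gets its label from its last move, and all remaining choices have no effect on the outcome.
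\end{proof}

For $\lambda\in\cS_N$, let $\lambda_\bullet$ and $\lambda_\circ$ be the sets of arcs with both endpoints and with no endpoint in $K$, respectively. A \emph{complete matching} is an injection $\lambda_\bullet\to\lambda_\circ$ that sends each arc to an arc in which it is nested. The main theorem of \cite{LT} says that the trivial character occurs in the restriction if and only if a complete matching exists. In fact, its multiplicity counts them.

\begin{corollary}
For $\lambda\in\cS_N$, we have $c^\lambda_\emptyset=(q-1)^{|\lambda|+|\lambda_\bullet|}f(q)$, where $f\in\ZZ_{\ge0}[q-1]$ and $f(1)$ is the number of complete matchings.
\end{corollary}

\begin{proof}
Let $\nu=\lambda_\bullet$ and $\gamma=\lambda-\nu$. Since $\xi^\nu$ is real, $\langle\xi^\lambda,1\rangle=\langle\xi^\gamma,\xi^\nu\rangle$. So (\ref{Norm}), (\ref{Normalization}) and Theorem \ref{Main} give
$$c^\lambda_\emptyset=(q-1)^{|\lambda|-|\nu|}q^{\nst^\lambda_{N-K}+\crs(\nu)}\Phi^\gamma_\nu.$$
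Because $\lambda$ is a set partition, $\gamma$ and $\nu$ share no left endpoint and no right endpoint. Thus arcs of $\gamma$ with left endpoint in $K$ are isolated by (E3), and each arc matched into $R(\nu)$ makes two moves. It follows that $\mv(M)\ge2|\nu|$, with equality if and only if every other matched arc $a$ is matched to $r(a)$. As $R(\gamma)\cap K$ must be covered, equality holds exactly when $M$ consists of all the edges $(a,r(a))$ with $r(a)\in K$, together with a matching of $R(\nu)$ into $\lambda_\circ$. By (E1) and (E2), the latter are the complete matchings.
\end{proof}

\section{Noncrossing supercharacter restrictions}\label{SecForest}

This section assumes that $\lambda\in\cS_N$ has no endpoint in $K$. We first rewrite the rule in this case, and then sum it when $\lambda$ is noncrossing. Fix $\nu\in\cS_K$, and for $n\in N$ let
$$h(n)=\nst^\nu_{\{n\}}.$$

\subsection{An inversion form of the rule}

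Let $K_a$ be the set of neighbors of $a$ in $\Gamma(\lambda,\nu)$. It consists of the points of $K(\ell(a),r(a))$ other than the right endpoints of arcs of $\nu$ that begin to the left of $\ell(a)$. A matching is now admissible if and only if it covers $R(\nu)$. For such a matching, let $D(M)=\rho(\lambda)-R(\nu)$. This set consists of the matched points outside $R(\nu)$ and the left endpoints of the unmatched arcs. Let
$$\inv(M)=\#\{(a,b)\mid\ell(b)<\ell(a),\ \rho(b)\in K_a,\ \rho(b)>\rho(a)\},$$
a statistic of the kind used in the $q$-rook theory of Garsia and Remmel \cite{GR}.

\begin{proposition}\label{Rook}
If $\lambda\in\cS_N$ has no endpoint in $K$, then
$$c^\lambda_\nu=(q-1)^{|\lambda|}q^{\nst^\lambda_{N-K}+\nst^\nu_\nu-\nst^\nu_\lambda}\sum_{M\in\cA(\lambda,\nu)}(q-1)^{|M|}q^{\inv(M)+\nst^\nu_{D(M)}}.$$
\end{proposition}

\begin{proof}
Here $\mv(M)=|M|+|\nu|$. Consider the pairs $(a,i\smile j)\in\lambda\times\nu$ with $i<\sigma(a)$ and $j>\rho(a)$. By (\ref{SigmaRho}) there are $\nst^\nu_\nu+\nst^\nu_{D(M)}$ of them. Let $b$ be the arc matched to $j$, so that $\ell(b)<i$. The pairs are of three types.
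\begin{enumerate}
\item[(1)] If $i>\ell(a)$, then $(a,b)$ is a left skip. Every left skip arises once in this way.
\item[(2)] If $i<\ell(a)$ and $j<r(a)$, then $(a,b)$ is a right skip with $\rho(b)\notin K_a$. Every such right skip arises once in this way.
\item[(3)] The pairs with $i<\ell(a)$ and $j>r(a)$ number $\nst^\nu_\lambda$.
\end{enumerate}
The right skips with $\rho(b)\in K_a$ number $\inv(M)$. Hence
$$\sk(M)=\inv(M)+\nst^\nu_\nu+\nst^\nu_{D(M)}-\nst^\nu_\lambda,$$
and Theorem \ref{Main} gives the result.
\end{proof}

\subsection{Forests of rainbows}

Now suppose also that $\lambda$ is noncrossing. Nesting makes $\lambda$ a forest: the \emph{roots} are the outermost arcs, and the \emph{children} of $a$ are the outermost arcs nested in $a$. If $b$ is nested in $a$, then $K_b\subseteq K_a$. If neither of two arcs is nested in the other, their neighbor sets are disjoint.

For $a\in\lambda$, let $J_a$ be the set of points of $K_a$ that lie in no $K_b$ with $b$ a child of $a$, and let
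$$P_a(y)=y^{|J_a\cap R(\nu)|}\prod_{k\in J_a-R(\nu)}\big(1+q^{h(k)}y\big).$$
Define a linear operator on polynomials in $y$ by
$$\partial_aF(y)=q^{h(\ell(a))}F(qy)+\frac{F(qy)-F(y)}{y},$$
and define polynomials $F_a$, working from the innermost arcs outward, by
$$F_a=\partial_a\Big(P_a\prod_{b\text{ a child of }a}F_b\Big).$$

\begin{theorem}\label{Forest}
Let $\lambda\in\cS_N$ be noncrossing with no endpoint in $K$, and let $\nu\in\cS_K$. If every arc of $\nu$ is nested in an arc of $\lambda$, then
$$c^\lambda_\nu=(q-1)^{|\lambda|}q^{\nst^\lambda_{N-K}+\nst^\nu_\nu-\nst^\nu_\lambda}\prod_{a\text{ a root}}F_a(0).$$
Otherwise $c^\lambda_\nu=0$. In particular, the polynomial $c^\lambda_\nu\in\ZZ[q]$ can be computed in time polynomial in $|N|$.
\end{theorem}

\begin{proof}
If an arc of $\nu$ is nested in no arc of $\lambda$, then its right endpoint has no neighbor, and there is no admissible matching. Assume this does not happen.

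Let $\lambda_a$ consist of $a$ and the arcs nested in it. An \emph{$a$-state} is a pair $(C,M)$, where $K_a\cap R(\nu)\subseteq C\subseteq K_a$ and $M$ is a matching of $\Gamma(\lambda,\nu)$ whose edges join $\lambda_a$ to $C$. For $b\in\lambda_a$, let $W_b$ be the set of points of $C\cap K_b$ that are not matched to an arc nested in $b$. Give the state the weight
$$q^{\nst^\nu_{C-R(\nu)}}\prod_{b\in\lambda_a}w_b,\qquad\text{where}\quad w_b=\begin{cases}(q-1)q^{\#\{k'\in W_b\,\mid\, k'>k\}}&\text{if $b$ is matched to $k$,}\\ q^{h(\ell(b))+|W_b|}&\text{if $b$ is unmatched.}\end{cases}$$

We claim that $F_a$ is the sum over $a$-states of the weight times $y^{|C|-|M|}$. To build an $a$-state, first choose a $b$-state for each child $b$, and choose $C\cap J_a$. By induction, $P_a\prod_bF_b$ enumerates these choices, and the exponent of $y$ is $p=|W_a|$. Then either leave $a$ unmatched or match it to one of the $p$ points of $W_a$. This replaces $y^p$ by
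$$q^{h(\ell(a))+p}y^p+(q-1)(1+q+\cdots+q^{p-1})y^{p-1}=\partial_ay^p,$$
which proves the claim.

Setting $y=0$ keeps the states in which all of $C$ is matched. A choice of such a state for each root is the same as an admissible matching. In that matching, the points of $W_b-\{\rho(b)\}$ are exactly the points of $K_b$ matched to arcs with left endpoint less than $\ell(b)$. So the product of the weights is $(q-1)^{|M|}q^{\inv(M)+\nst^\nu_{D(M)}}$, and Proposition \ref{Rook} gives the formula.

Finally, the polynomials that occur have degree at most $|K|$ in $y$ and $O(|N|^2)$ in $q$. By the state description, their coefficients have $O(|N|\log|N|)$ bits. The recursion therefore runs in polynomial time.
\end{proof}

\begin{examples}\hfill
\begin{itemize}
\item Let $\lambda$ be a rainbow of $m\ge1$ arcs, each passing over all of $K$. All the $\partial_a$ equal one operator $\partial$, with $h(\ell(a))=0$, and $P_a=1$ except at the innermost arc. Induction on $m$ shows that $\partial^my^k$ has constant term $\varphi^m_k(q)=\prod_{j=0}^{k-1}(q^{m-j}-1)$. Thus
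$$c^\lambda_\nu=(q-1)^mq^{\nst^\lambda_{N-K}+\nst^\nu_\nu}\sum_{k=|\nu|}^m\varphi_k^m(q)\sum_{\substack{A\subseteq K-R(\nu)\\ |A|=k-|\nu|}}q^{\nst^\nu_A}.$$
The inner sum is the poset $q$-binomial of Bragg and Thiem, with each block represented by its least element. So we recover \cite[Corollary 3.11]{BrT}.
\item Let $\lambda$ be any multi-rainbow, with arcs $a_1,\ldots,a_m$ listed from the outside in. The product in Theorem \ref{Forest} is the constant term of
$$\partial_{a_1}\big(P_{a_1}\,\partial_{a_2}\big(P_{a_2}\cdots\partial_{a_m}(P_{a_m})\cdots\big)\big).$$
\item For a forest that branches, let $|K|=4$ and $\nu=\emptyset$. Take one arc over the first two points of $K$, a disjoint arc over the last two, and a root $a$ over both. Each child has $F_b=(2q-1)+(q^2+2q-1)y+q^2y^2$, so
$$F_a(0)=(2q-1)^2+2(q-1)(2q-1)(q^2+2q-1).$$
\end{itemize}
\end{examples}

\section{The complexity of restriction}\label{SecHard}

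This section shows that the efficiency of Theorem \ref{Forest} cannot be expected once arcs cross. We fix a prime power $q$, so the $c^\lambda_\nu$ are integers. The input $(N,K,\lambda,\nu)$, with $\lambda\in\cS_N$ and $\nu\in\cS_K$, lists every element of $N$. Hardness refers to polynomial-time Turing reductions.

\begin{theorem}\label{Hard}
For every fixed prime power $q$, computing $c^\lambda_\nu$ is $\sP$-complete. It remains so when $\nu=\emptyset$ and $\lambda$ has no endpoint in $K$.
\end{theorem}

The proof has two steps. We first show that a single trivial multiplicity determines an inversion-weighted permanent of our choosing. We then use such a permanent to count the independent sets of a bipartite graph, a problem that Provan and Ball \cite{PB} proved $\sP$-complete. Hung and Kuo \cite{HK} studied the hardness of these permanents for $q$ on the unit circle; we need integers $q\ge2$, and argue directly.

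\subsection{From multiplicities to $q$-permanents}

Let $G\subseteq\{1,\ldots,n\}^2$, with a weight $w_{ij}\in\ZZ_{\ge0}$ for each $(i,j)\in G$. For $\pi\in S_n$, write $\pi\subseteq G$ if every $(i,\pi(i))$ lies in $G$, and in that case let $w(\pi)=\sum_iw_{i\pi(i)}$. Let $\inv(\pi)$ be the number of inversions of $\pi$.

\begin{lemma}\label{Permanent}
The polynomial
$$\sum_{\pi\subseteq G}q^{\inv(\pi)}y^{w(\pi)}\in\ZZ[y]$$
can be computed, in time polynomial in $n+\sum w_{ij}$, from one coefficient $c^\lambda_\emptyset$ in which $\lambda$ has no endpoint in $K$.
\end{lemma}

\begin{proof}
Let $K=\{1,\ldots,2n\}$, $T=1+\sum w_{ij}$ and $d=(n+1)T$. Put $e(i\frown(n+j))=T+w_{ij}$ for $(i,j)\in G$, and $e=0$ on all other arcs on $K$. For $\mu\in\cS_K$, let $e(\mu)$ be the sum of $e$ over the arcs of $\mu$.

At most $n$ arcs of $\mu$ come from $G$, so $0\le e(\mu)<d$, and $e(\mu)\ge nT$ if and only if exactly $n$ do. In that case $1,\ldots,n$ are all used as left endpoints and $n+1,\ldots,2n$ as right endpoints, so there is no further arc. Thus $e(\mu)\ge nT$ if and only if
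$$\mu=\mu_\pi=\{i\frown(n+\pi(i))\mid 1\le i\le n\}\quad\text{for some }\pi\subseteq G,$$
and then $e(\mu)=nT+w(\pi)$.

Choose integers $0\le m_{ij}<d$ for $i<j$ in $K$, in decreasing order of $j-i$, so that
$$E(i\frown j):=\sum_{h\le i<j\le k}m_{hk}\equiv e(i\frown j)\pmod d.$$
Let $E(\mu)$ be the sum of $E$ over the arcs of $\mu$. Then $e(\mu)$ is the remainder of $E(\mu)$ modulo $d$, and $0\le E(\mu)\le E_0:=2n\sum m_{hk}$.

Let $D=\binom{2n}{2}+1$ and $Q=q^D$, so that $Q>|\UT_K|$. For each $h<k$ in $K$, draw $Dm_{hk}$ arcs, each from a new point in the gap just left of $h$ to a new point in the gap just right of $k$. This defines a set $N\supseteq K$ of polynomial size and a set partition $\lambda\in\cS_N$ with no endpoint in $K$. By Proposition \ref{Values}, $\chi^\lambda(u_\mu)=\chi^\lambda(1)Q^{-E(\mu)}$ for $\mu\in\cS_K$.

Let $\cK_\mu\subseteq\UT_K$ be the superclass of $u_\mu$. Since $c^\lambda_\emptyset$ is the average of $\chi^\lambda$ over $\UT_K$,
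$$\frac{Q^{E_0}\,|\UT_K|\,c^\lambda_\emptyset}{\chi^\lambda(1)}=\sum_{\mu\in\cS_K}|\cK_\mu|\,Q^{E_0-E(\mu)}.$$
As $\sum_\mu|\cK_\mu|<Q$, the base $Q$ digits of this integer are the sums $\sum_{E(\mu)=t}|\cK_\mu|$. For $0\le z<T$, adding the digits with $t\equiv nT+z\pmod d$ gives
$$\sum_{\pi\subseteq G,\ w(\pi)=z}|\cK_{\mu_\pi}|.$$
Finally, $\cK_{\mu_\pi}-1$ consists of the block matrices $\left(\begin{smallmatrix}0&g\\0&0\end{smallmatrix}\right)$ with $g$ in the Bruhat cell $B_n\pi B_n$, where $B_n=B_{\{1,\ldots,n\}}$. So $|\cK_{\mu_\pi}|=|B_n|q^{\inv(\pi)}$, and dividing by $|B_n|$ gives the coefficient of $y^z$.
\end{proof}

\subsection{From $q$-permanents to independent sets}

The construction below uses pairs of linear orders that disagree on all pairs but one, a device from McGarvey \cite{Mc}.

\begin{proof}[Proof of Theorem \ref{Hard}]
By Theorem \ref{Main}, $c^\lambda_\nu$ is a sum of positive integers over admissible matchings. Admissibility can be tested, and each summand computed, in polynomial time. So the function lies in $\sP$.

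For hardness, let $H$ be a bipartite graph with at least one edge. Number its vertices $1,\ldots,s$ so that one color class $U$ precedes the other class $U'$. List the edges as $e_1,\ldots,e_m$, with each edge repeated $s$ times, and let $L=2m+1$. We define total orders $<_1,\ldots,<_L$ on the vertices. If $e_t=\{u<v\}$ and the other vertices are $x_1,\ldots,x_{s-2}$, let $<_{2t-1}$ and $<_{2t}$ be
$$u,v,x_1,\ldots,x_{s-2}\qquad\text{and}\qquad x_{s-2},\ldots,x_1,u,v.$$
Let $<_L$ be the usual order.

Let $n=Ls$, and index both rows and columns by pairs $(t,v)$, where $1\le t\le L$ is the \emph{layer} and $v$ is a vertex. Order the columns lexicographically. Order the rows by layer, and within layer $t$ by $<_t$. Let $G$ join row $(t,v)$ to columns $(t,v)$ and $(t+1,v)$, where layer $L+1$ means layer $1$. Give the cell in row $(L,v)$ and column $(1,v)$ the weight $s^2+v$, and give all other cells weight $0$.

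As a bipartite graph, $G$ is a disjoint union of $s$ cycles. So the permutations $\pi\subseteq G$ are the $\pi_Z$ for $Z\subseteq\{1,\ldots,s\}$, where $\pi_Z$ sends $(t,v)$ to $(t+1,v)$ if $v\in Z$, and to $(t,v)$ otherwise. Let
$$k=|Z|\qquad\text{and}\qquad p=\#\{(x,z)\mid x<z,\ x\notin Z,\ z\in Z\}=\sum_{z\in Z}z-\binom{k+1}{2}.$$
We have $w(\pi_Z)=ks^2+\sum_{z\in Z}z$ and $\sum_{z\in Z}z<s^2$, so $w(\pi_Z)$ determines $k$ and $p$. Let $\cut(Z)$ be the number of edges $\{u<v\}$ of $H$ with $u\in Z$ and $v\notin Z$.

Call the rows $(L,z)$ with $z\in Z$ \emph{wrapping}. We count the inverted pairs of rows of $\pi_Z$ in four cases.
\begin{description}
\item[Case 1.] Both rows lie in one layer other than $L$. The relative order of their images depends only on the two vertices and on $Z$. So, in layers $2t-1$ and $2t$ together, each pair of vertices other than $e_t=\{u<v\}$ gives exactly one inversion. The pair $e_t$ gives two if $u\in Z$ and $v\notin Z$, and none otherwise. The total is $m\big(\binom s2-1\big)+2s\,\cut(Z)$.
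\item[Case 2.] Both rows lie in layer $L$. Rows $(L,x)$ and $(L,z)$ with $x<z$ are inverted exactly when $x\notin Z$ and $z\in Z$. The total is $p$.
\item[Case 3.] The rows are $(t,z)$ and $(t',x)$ with $t<t'$, and the second is not wrapping. They are inverted exactly when $t'=t+1$, $z\in Z$, $x\notin Z$ and $x<z$. The total is $(L-1)p$.
\item[Case 4.] The rows are $(t,x)$ with $t<L$ and a wrapping row $(L,z)$. They are inverted unless $t=1$, $x\notin Z$ and $x<z$. The total is $(L-1)sk-p$.
\end{description}
Therefore
$$\inv(\pi_Z)=2m(p+sk)+m\Big(\binom s2-1\Big)+2s\,\cut(Z).$$

The first two terms are determined by $w(\pi_Z)$. Compute the polynomial of Lemma \ref{Permanent}, divide each nonzero coefficient by the corresponding power of $q$, and add the results. This gives
$$\sum_Zq^{2s\,\cut(Z)}.$$
Since $2^s<q^{2s}$, the remainder of this number modulo $q^{2s}$ is the number of $Z$ with $\cut(Z)=0$. The map $Z\mapsto(Z\cap U)\cup(U'-Z)$ is a bijection from these sets to the independent sets of $H$, which completes the reduction.
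\end{proof}

\begin{remark}
Deciding whether $c^\lambda_\nu\ne0$ is a bipartite matching problem, by \cite{LT} or by Theorem \ref{Main}, and so takes polynomial time. The difficulty in Theorem \ref{Hard} lies entirely in finding the value.
\end{remark}

\end{document}
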